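# The Secure Communication Game with an Unrestricted Jammer Relay

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian wiretap channel is attacked by a relay that can both jam the destination and forward information to the eavesdropper. Yuksel, Liu and Erkip studied this game within restricted families of strategies. We allow every code and every causal relay strategy, and determine the secrecy rate that the source can guarantee. (i) When the relay is given the source signal causally, the secrecy capacity is found in closed form, both for a random codebook and for a public one, provided in the latter case that the eavesdropper hears the relay. Making the codebook public costs the source exactly twice the jammer's received energy, and this energy must be spent in a vanishing fraction of time at the end of the block. (ii) When the relay must listen over a noisy link, the random-code secrecy capacity is found for all gains in the full-duplex case and on an explicit range of gains in the half-duplex case. When that link is weak enough, a public codebook achieves the same rates.

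## I. Introduction

A captured relay threatens a wireless link in two ways. It can disturb the intended receiver, and it can pass what it hears to an eavesdropper. Wiretap codes [2], [3] are designed for a known, passive channel and address neither threat.

Yuksel, Liu and Erkip [1] modeled this conflict as a zero-sum game. They treated a relay that does not hear the source and uses Gaussian codebooks. They also treated a relay that is given the source signal and sends a multiple of it plus independent interference. They observed that unrestricted strategies make the game very complicated, and left open the half-duplex relay, which must listen before it can help.

Correlated jamming without secrecy is studied in [4], [5], and jamming of public Gaussian codes in [6], [8]. For a causal jammer that knows the code, Li, Dey, Jaggi, Langberg and Sarwate [7] express the capacity, without noise or eavesdropper, as a limit of optimization problems. With secrecy, [9] treats an informed jammer on finite alphabets when common randomness is available, and [10] treats a fading channel whose adversary either jams or listens.

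On the relaying side, compress-and-forward is due to [11], and its Gaussian rates are computed in [12]. For relays that do not know the codebook and have out-of-band links, its optimality is shown in [13], [14]. Wu and Xie [15] showed that knowing a high-rate random codebook does not help a relay compress losslessly.

In this paper the relay is limited only by its power, by causality and by what it observes. One code must be reliable and secret against all such relays. This is stronger than the requirement in the second problem of [1], where the code rates are matched to the relay's choice. Theorem 1 solves the problem for the informed relay. Its main part concerns public codes, for which secrecy leads to a closed form where [7] has an optimization problem. Theorems 2 and 3 concern the relay that has to listen.

Section II gives the model and two coding lemmas. Sections III and IV treat the informed and the listening relay. Section V gives numerical values and Section VI concludes. The theorems are proved in the appendices.

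## II. General System Model

### A. Game Theoretic Formulation

The source sends $X\in\mathbb C^n$ and the relay sends $S\in\mathbb C^n$, with $\|X\|^2\le n$ and $\|S\|^2\le n$. The destination, the eavesdropper and the relay receive, respectively,

$$Y=\sqrt P\,X+\sqrt\Lambda\,S+Z_D,\qquad V=\sqrt A\,X+\sqrt B\,S+Z_E,\qquad U=\sqrt G\,X+Z_R .$$

The noises are independent, with i.i.d. $\mathcal{CN}(0,1)$ entries. The constants $P>0$ and $\Lambda,A,B,G\ge0$ are the signal-to-noise ratios (SNRs) of the five links. Logarithms are natural.

The source uses a stochastic encoder for a message $M$, uniform on a set $\mathcal M$ of size $e^{nR+o(n)}$. In a *mixed* strategy the code depends on a random variable $\Gamma$, which the destination and the eavesdropper know but the relay does not. This corresponds to simultaneous moves. In a *pure* strategy $\Gamma$ is constant, so the code is public.

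The relay knows the source's strategy. It shares an independent random variable $K$ with the eavesdropper. There are three classes of relay.

- *Informed:* $S_i$ is a function of $(K,X_1,\dots,X_i)$.
- *Full-duplex:* $S_i$ is a function of $(K,U_1,\dots,U_{i-1})$.
- *Half-duplex:* $K$ selects any set of listening times, at which $S_i=0$. At other times $S_i$ is a function of $K$ and of the $U_j$ at earlier listening times.

A rate $R$ is achievable if the error probability and $I(M;V|\Gamma,K)/n$ tend to zero uniformly over the class. The suprema of the achievable rates in mixed and in pure strategies are denoted by $C^{\rm m}$ and $C^{\rm p}$.

Reliability involves only $Y$, secrecy involves only $V$, and the relay may rotate the phase of $S$. Hence taking nonnegative gains loses nothing. Every relay constructed below stops transmitting if it is about to exceed its energy.

### B. Notation

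Let $\langle x,y\rangle$ be the real inner product on $\mathbb C^n$. Put $\operatorname{cor}(x,y)=\langle x,y\rangle/(\|x\|\|y\|)$ and $r(d)=\sqrt{d/(1+d)}$. If $X'$ is isotropic, the standard cap bound is

$$\Pr[\operatorname{cor}(X',y)\ge r(d)]\le(1+d)^{1-n}.\tag{1}$$

For conditional densities write $\hat h(X|W)=-\log p(X|W)$, a random variable. Let $\iota(X;V)=\hat h(V)-\hat h(V|X)$ be the information density.

We write $F\gtrsim F'$ if for each $\delta>0$ there is $c>0$ such that $\Pr[F<F'-n\delta]\le e^{-cn}$ for large $n$, uniformly over relay strategies with $K$ fixed.

The quantity $\hat h$ obeys the chain rule. By Markov's inequality, $-\log q(X|W)\gtrsim\hat h(X|W)$ for every conditional density $q$. In particular $\hat h(X|W)\gtrsim\hat h(X|W,W')$. Taking $q$ Gaussian gives, for $V\in\mathbb C^k$ with $k\le n$ and $v\ge1$,

$$\|V\|^2\lesssim kv\quad\Longrightarrow\quad\hat h(V|W)\lesssim k\log(\pi ev).\tag{2}$$

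The *energy profile* of a transmission is $\mu_n=\frac1n\sum_i|X_i|^2\delta_{i/n}$. It lies in the weakly compact space of measures on $[0,1]$ of mass at most one. In converse proofs we pass to a subsequence along which its law converges. Any point $\mu$ in the support of the limit law is called a *limit profile*. For finitely many closed intervals $I$ with $\mu(I)<\beta_I$, the portmanteau theorem gives

$$\liminf_n\Pr[\mu_n(I)<\beta_I\text{ for all }I]>0 .\tag{3}$$

### C. Two Coding Lemmas

**Lemma 1.** *Let $X$ be i.i.d. $\mathcal{CN}(0,1)$. Suppose that, uniformly over a class of relays, $\Pr[\operatorname{cor}(X,Y)\ge r(d)]\to1$ and $\iota(X;V)\lesssim nL$. Then every $R<\log(1+d)-L$ is achievable in mixed strategies with source energy $(1+\epsilon)n$, for any $\epsilon>0$.*

*Proof.* Give each message $N'=\lceil e^{n(L+2\delta)}\rceil$ independent Gaussian words, and send one of them at random. The destination looks for the unique word whose correlation with $Y$ is at least $r(d)$. The unsent words are independent of $Y$, so by (1) it succeeds for small $\delta$.

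Fix $K$. By the soft covering lemma [16], the expected total variation between the law of $V$ given $(M,\Gamma)$ and its unconditional law is at most
$$\Pr[\iota>n(L+\delta)]+\tfrac12\big(e^{n(L+\delta)}/N'\big)^{1/2}.$$
This tends to zero, so the leakage is $o(n)$ by continuity of entropy. Replacing words of excess energy by zero affects only an event of vanishing probability. ∎

Our formulas are continuous in the gains, so rescaling $X$ removes the factor $1+\epsilon$. We do this without further comment.

Put $\Delta(d,a,p)=\big[\log\frac{1+dp}{1+ap}\big]^+$. This function is concave and nondecreasing in $p$.

**Lemma 2.** *Let a sequence of codes achieve $R$, and let $\mathcal E$ be events determined by $X$, with probability bounded away from zero. Let $\tilde Y_i=\sqrt{d_i}X_i+Z_i$ and $\tilde V_i=\sqrt{a_i}X_i+Z_i'$, with deterministic gains and standard white noises independent of $(\Gamma,M,X)$. Suppose that on $\mathcal E$, outside events of probability $o(1)$, one relay strategy makes $Y$ a function of $\tilde Y$, and another makes $\tilde V$ a function of $(K,V)$. Coordinates with $a_i=0$ may be omitted from $\tilde V$. Then*
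$$nR\le\sum_i\Delta\big(d_i,a_i,\mathbb E[|X_i|^2\mid\mathcal E]\big)+o(n).$$

*Proof.* Fano's inequality gives $H(M|\Gamma,\tilde Y,\mathcal E)=o(n)$. Let $\mathcal E'$ be the part of $\mathcal E$ on which the eavesdropper obtains $\tilde V$. Then
$$nR-o(n)\le H(M|\Gamma,K,V)\le\log2+(1-\Pr\mathcal E')\log|\mathcal M|+\Pr(\mathcal E)\,H(M|\Gamma,\tilde V,\mathcal E),$$
so $H(M|\Gamma,\tilde V,\mathcal E)\ge nR-o(n)$.

Couple $\tilde Y_i$ and $\tilde V_i$ so that the weaker is a degraded version of the stronger. Then
$$nR-o(n)\le I(M;\tilde Y|\Gamma,\tilde V,\mathcal E)\le\sum_iI(X_i;\tilde Y_i|\tilde V_i,\mathcal E).$$
Each term is largest for a Gaussian input of the same power [3]. ∎

## III. The Relay Is Given the Source Signal

### A. The Source Must Keep a Reserve

A public code faces a dilemma. If the beginning of the transmission identifies the message, the relay has time to leak it. If it does not, the relay can imitate a second continuation. The only escape is to make that imitation unaffordable until the very end.

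**Lemma 3.** *Let $B>0$. If a sequence of pure strategies achieves $R>0$ against informed relays, every limit profile satisfies $\mu(\{1\})\ge2\Lambda/P$.*

*Proof.* Suppose not. Then $\mu([t,1])<\beta<2\Lambda/P$ for some $t<1$ and some $\beta$. Split $X=(X',X'')$ at time $\lfloor tn\rfloor$. By (3), the event $\mathcal E=\{\|X''\|^2<n\beta\}$ has probability bounded away from zero.

*Step 1: $X'$ reveals the message with positive probability.* We use the push attack of [7]. The relay is silent during $X'$. It then draws a copy $(\tilde M,\tilde X'')$ of $(M,X'')$, conditionally independent given $X'$, and sends $\frac12\sqrt{P/\Lambda}\,(\tilde X''-X'')$ symbol by symbol. On the event
$$\mathcal F=\{M\ne\tilde M,\ \|X''-\tilde X''\|^2\le4n\Lambda/P\}$$
its energy suffices, and $Y$ is symmetric in the two copies. The error probability is therefore at least $\Pr(\mathcal F)/2$. Hence $\Pr(\mathcal F)\to0$.

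Fix $k\ge2$ with $\beta k/(k-1)\le2\Lambda/P$, and take $k$ conditionally independent copies. Recall that $\sum_{i<j}\|x_i-x_j\|^2\le k\sum_i\|x_i\|^2$. So if all the copies lie in $\mathcal E$ and carry distinct messages, some pair lies in $\mathcal F$. This has probability $o(1)$.

Let $\mathcal L(X')$ consist of the $k-1$ messages $m$ with the largest values of $\Pr[M=m,\mathcal E\mid X']$. Put $\epsilon(X')=\Pr[\mathcal E,M\notin\mathcal L(X')\mid X']$. Drawing the copies one at a time shows that they all lie in $\mathcal E$ with distinct messages with probability at least $\mathbb E\,\epsilon(X')^k$. Thus $\mathbb E\,\epsilon(X')\to0$, and $M\in\mathcal L(X')$ with probability bounded away from zero. Consequently some guess $\hat M(X')$ equals $M$ with probability at least a constant $c>0$.

*Step 2: the relay leaks its guess.* A second relay is also silent during $X'$. It then sends $\hat M$ modulo $\lceil e^{\eta n}\rceil$, using independent uniform words of energy $n$ stored in $K$.

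The word sent is independent of $(X'',Z_E)$. Its correlation with the eavesdropper's signal in this period is therefore at least $\sqrt{B/(1+A+B)}-o(1)$ with high probability. By (1), the eavesdropper decodes it when $\eta\in(0,R)$ is small. Fano's inequality for lists now gives $I(M;V|K)\ge c\eta n-o(n)$, a contradiction. ∎

### B. Solution to the Game

For $p\ge0$ define

$$d(p)=\min_{0\le\rho\le1}\frac{(\sqrt{pP}-\rho\sqrt\Lambda)^2}{1+\Lambda(1-\rho^2)}=\begin{cases}0,&pP\le\Lambda,\\(\sqrt{pP}-\sqrt\Lambda)^2,&\Lambda<pP\le(1+\Lambda)^2/\Lambda,\\ \dfrac{pP}{1+\Lambda}-1,&\text{otherwise.}\end{cases}\tag{4}$$

This is the SNR under correlated jamming [4], [5]. Also define

$$a(p)=(\sqrt{pA}+\sqrt B)^2,\qquad\Phi(p)=\Big[\log\frac{1+d(p)}{1+a(p)}\Big]^+ .$$

**Theorem 1.** *Against informed relays, $C^{\rm m}=\Phi(1)$ for all gains. If $B>0$, then*
$$C^{\rm p}=\Phi\Big(\Big[1-\frac{2\Lambda}{P}\Big]^+\Big).$$

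*Proof.* See Appendix A. ∎

The optimal public code first sends random data that do not yet determine the message. A final burst of about $\sqrt n$ symbols authenticates the data and announces how to extract the message from them. The relay learns the message during the burst, too late to leak more than $o(n)$ nats.

Two features of this solution are unavoidable when $B>0$.

- If $\Lambda>0$, no public code with bounded amplitudes achieves a positive rate. Its limit profiles have no atoms, which contradicts Lemma 3.
- The normalized secrecy criterion of [1] cannot be strengthened to $I(M;V|K)\to0$ for public codes. A relay that waits until the last symbol knows $M$ with high probability. It can then leak one bit by moving the real part of $\sqrt AX_n+\sqrt BS_n$ to an even or an odd multiple of $n^{1/4}$.

## IV. The Relay Has to Listen

### A. The Largest Possible Leakage

Put $d_0=P/(1+\Lambda)$ and $g=G/(1+A)$. For $0<\tau<1$ define $c_\tau$ and $a_\tau$ by

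$$c_\tau=\frac{1-\tau}{\tau}\log\Big(1+\frac{B}{(1-\tau)(1+A)}\Big),\qquad1+a_\tau=\frac{1+A+G}{1+ge^{-c_\tau}} .$$

The compress-and-forward rates toward the eavesdropper are

$$L_F=\log\frac{(1+A+G)(1+A+B)}{1+A+G+B},\qquad L_H=\max_\tau\big\{\tau\log(1+a_\tau)+(1-\tau)\log(1+A)\big\}.$$

We show that for a Gaussian input no relay exceeds these rates, except with exponentially small probability. The tool is a large-deviation form of the entropy power inequality. It comes from Young's inequality, as in Lieb's proof [21] of the usual form.

**Lemma 4.** *Let $k\le n$ and $w,\nu>0$, all possibly depending on $n$. Let $\xi\in\mathbb C^k$, and let $N\sim\mathcal{CN}(0,\nu I_k)$ be independent of $(\xi,W)$. If $\hat h(\xi|W)\gtrsim k\log(\pi ew)$, then $\hat h(\xi+N|W)\gtrsim k\log(\pi e(w+\nu))$.*

*Proof.* Fix $\delta\in(0,1)$ and condition on $W$. Let $f$ be the density of $\xi$, set to zero where it exceeds $F=(\pi ew)^{-k}e^{n\delta}$. The expected mass removed is exponentially small.

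Let $\mathcal B$ be the set where the density of $\xi+N$ exceeds $(\pi e(w+\nu))^{-k}e^{2n\delta}$. Its volume is at most the reciprocal of that number. It suffices to bound $\int_{\mathcal B}f*\phi$, where $\phi$ is the density of $N$.

Put $\theta=\delta/2$, $\theta_1=\theta w/(w+\nu)$, $\theta_2=\theta-\theta_1$ and $b(t)=t^t/(1-t)^{1-t}$. The sharp Young inequality [20] on $\mathbb R^{2k}$ states that
$$\|f*\phi\|_{1/(1-\theta)}\le\Big(\frac{b(\theta_1)b(\theta_2)}{b(\theta)}\Big)^k\|f\|_{1/(1-\theta_1)}\|\phi\|_{1/(1-\theta_2)} .$$
The norm of $f$ is at most $F^{\theta_1}$. The norm of $\phi$ equals $(\pi\nu)^{-k\theta_2}(1-\theta_2)^{k(1-\theta_2)}$.

Let $\psi(t)=t+(1-t)\log(1-t)$, which lies in $[0,t^2]$. Hölder's inequality gives
$$\int_{\mathcal B}f*\phi\le\operatorname{vol}(\mathcal B)^\theta\|f*\phi\|_{1/(1-\theta)}\le e^{k(\psi(\theta)-\psi(\theta_1))+n\delta(\theta_1-2\theta)}\le e^{-n\delta^2/4}.\qquad∎$$

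**Lemma 5.** *Let $X$ be i.i.d. $\mathcal{CN}(0,1)$. Then $\iota(X;V)\lesssim nL_F$ for full-duplex relays and $\iota(X;V)\lesssim nL_H$ for half-duplex relays. In both cases, for each $d<d_0$, the probability that $\operatorname{cor}(X,Y)<r(d)$ is exponentially small, uniformly over the relays.*

*Proof.* Let $V^0=\sqrt AX+Z_E$. The symbol $S_i$ is determined by the past, and $\|S\|^2\le n$. The exponential martingale bound therefore gives
$$|\langle S,X\rangle|,\ |\langle S,U\rangle|,\ |\langle S,V^0\rangle|,\ |\langle S,Z_D\rangle|\ \lesssim\ 0.\tag{5}$$
The claim about $\operatorname{cor}(X,Y)$ follows.

For the leakage we may assume $G>0$, since otherwise $S$ is independent of $(X,Z_E)$ and the bound $n\log(1+A)$ is immediate. Put $\nu=1/(1+A+G)$ and $\xi=\nu(\sqrt GU+\sqrt AV^0)$. Then $X=\xi+N$, where $N\sim\mathcal{CN}(0,\nu I)$ is independent of $(U,V^0)$, and hence of $(\xi,V)$.

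*Full duplex.* By strict causality the map $(U,V^0)\mapsto(U,V)$ is a shear, so it preserves volume. Thus
$$\hat h(U,V)=\hat h(U,V^0)\gtrsim n\log\big((\pi e)^2/\nu\big).$$
By (2) and (5), $\hat h(V)\lesssim n\log(\pi e(1+A+B))$.

Given $V$, the coordinate $\xi_i$ equals $\nu\sqrt GU_i$ plus a function of $U_1,\dots,U_{i-1}$. By Fubini's theorem this triangular map multiplies volumes by $(\nu^2G)^n$. Therefore
$$\hat h(\xi|V)=\hat h(U|V)+n\log(\nu^2G)\gtrsim n\log\frac{\pi e\,\nu G}{1+A+B}.$$
Since $\nu+\nu G/(1+A+B)=e^{-L_F}$, Lemma 4 gives $\hat h(X|V)\gtrsim n\log(\pi e)-nL_F$. Finally, $\iota(X;V)=\hat h(X)-\hat h(X|V)$.

*Half duplex.* Let the subscript $\ell$ mark the $k=\tau n$ listening times, and $t$ the other times. The cases $k=0$ and $k=n$ are immediate. Otherwise (2) and (5) give
$$\hat h(U_\ell|V)=\hat h(U_\ell|V_\ell)+\hat h(V_t|U_\ell,V_\ell)-\hat h(V_t|V_\ell)\gtrsim k\log(\pi e(1+g))-kc_\tau .$$
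Hence $\hat h(\xi_\ell|V)\gtrsim k\log(\pi e\,\nu ge^{-c_\tau})$, and Lemma 4 yields $\hat h(X_\ell|V)\gtrsim k\log\frac{\pi e}{1+a_\tau}$. Also
$$\hat h(X_t|V,X_\ell)\gtrsim\hat h(X_t|V,X_\ell,U_\ell)=\hat h(X_t|V^0_t)\gtrsim(n-k)\log\frac{\pi e}{1+A}.$$
Adding the last two bounds proves the claim, uniformly in $k$. ∎

### B. Solution to the Game

**Theorem 2.** *Against full-duplex relays, for all gains,*
$$C^{\rm m}=\Big[\log\Big(1+\frac P{1+\Lambda}\Big)-\log\Big(1+A+\frac{GB}{1+A+G+B}\Big)\Big]^+=[\log(1+d_0)-L_F]^+ .$$
*Against half-duplex relays, $C^{\rm m}\ge[\log(1+d_0)-L_H]^+$ for all gains. Equality holds if either*

*(a) $A+G\le d_0$, or*

*(b) some maximizer in the definition of $L_H$ has $\tau\le1/2$ and $a_\tau\le d_0$.*

*Proof.* See Appendix B. ∎

The converse covers non-Gaussian codes, artificial noise and bursty transmission. At $G=0$ the formula reduces to the rate found in [1] for a relay codebook unknown to the destination.

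### C. Known Source Codebook

A relay that hears the source weakly gains nothing from knowing the code, and no reserve is needed.

**Theorem 3.** *If $A+G<d_0$ and $\Lambda(1+G)<P$, then $C^{\rm p}=C^{\rm m}$, both against full-duplex and against half-duplex relays.*

*Proof.* See Appendix C. ∎

## V. Numerical Results

Take $P=100$, $\Lambda=5$, $A=B=1$ and $G=10$. The conditions of all three theorems hold.

| Relay | Codebook | Secrecy capacity (bits) |
|---|---|---|
| Does not hear the source ($G=0$) | random or public | 3.14 |
| Half-duplex | random or public | 2.75 |
| Full-duplex | random or public | 2.67 |
| Informed | random | 1.74 |
| Informed | public | 1.64 |
| Informed | public, bounded amplitudes | 0 |

The numerical section of [1] uses $P=10$, $\Lambda=0.8$, $A=3.2$ and $B=10|h_{RE}|^2$. For these values, no positive rate can be guaranteed against informed relays once $|h_{RE}|\ge0.11$, whatever the phases. At $|h_{RE}|=0.25$, a full-duplex relay that must listen with $G=2$ still leaves 0.58 bits.

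## VI. Conclusion

The secrecy rate that can be guaranteed against an unrestricted jammer relay has been found in closed form in several settings. Against an informed relay, a public code must hold back twice the jammer's received energy until the end of the block, and this is its only loss. Against a listening relay, under the stated conditions, Gaussian noise and compress-and-forward are the worst attacks.

Three cases remain open:

- public codes against an informed relay with $B=0$, which include a noisy version of the problem in [7];
- public codes against listening relays outside the range of Theorem 3;
- half-duplex relays outside conditions (a) and (b), or with schedules that depend on the received signal.

## Appendix A: Proof of Theorem 1

### Converse

Fix $t<1$ and $p>0$, and let $X'$ be the first $\lfloor tn\rfloor$ symbols. Suppose $\mathcal E=\{\|X'\|^2\le np\}$ has probability bounded away from zero. Consider two relays, both silent after $X'$.

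The first sends $-\rho X_i/\sqrt p+N_i$, where $\rho$ attains (4) and the $N_i$ are i.i.d. $\mathcal{CN}(0,1-\rho^2)$. The second sends $X_i/\sqrt p$. On $\mathcal E$, both meet the energy constraint with probability tending to one.

Apply Lemma 2 with $(d_i,a_i)=(d(p)/p,\,a(p)/p)$ during $X'$, and $(d_i,a_i)=(P,0)$ afterwards. Concavity of $\Delta$ gives
$$R\le\Phi(p)+(1-t)\log\big(1+P/(1-t)\big).$$

For mixed strategies take $p=1$ and let $t\to1$. For pure strategies with $R>0$, Lemma 3 and (3) allow any $p>p^*:=[1-2\Lambda/P]^+$. Let $t\to1$ and $p\downarrow p^*$.

### Two estimates and the mixed value

Suppose $\|X\|^2/n\to p$. The component of $S$ along $X$, in the real inner product, has signed length $-\rho\sqrt n$ for some $|\rho|\le1$. The noise $Z_D$ is independent of $(X,S)$. So with high probability the component of $Y$ along $X$ is $\sqrt n(\sqrt{pP}-\rho\sqrt\Lambda+o(1))$, and the remainder has energy at most $n(1+\Lambda(1-\rho^2)+o(1))$. Hence, uniformly over the relays,
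$$\Pr[\operatorname{cor}(X,Y)\ge r(d)]\to1\qquad\text{for }0<d<d(p).\tag{6}$$

Next, if $\|X\|^2\lesssim np$, the triangle inequality gives $\|V\|^2\lesssim n(1+a(p))$. For fixed $K$ we have $\hat h(V|X)=\hat h(Z_E)$. So by (2),
$$\iota(X;V)\lesssim n\log(1+a(p)).\tag{7}$$

With $p=1$, Lemma 1 gives $C^{\rm m}\ge\Phi(1)$.

### The public code

Fix $0<p<p^*$ and $0<R<\Phi(p)$. Choose $R_0$ and $d_1<d<d(p)$ with
$$R+\log(1+a(p))<R_0<\log(1+d_1).$$
Let $m=\lceil\sqrt n\rceil$ and $n'=n-m$. The construction combines list decoding and hashing [17] with privacy amplification [18].

*First part.* Take $N=e^{nR_0+O(1)}$ words $x_w$, with $N$ a power of two, on the sphere of radius $\sqrt{np}$ in $\mathbb C^{n'}$. They can be chosen so that, for a constant $\ell$, every $y$ has correlation at least $r(d)$ with fewer than $\ell$ words.

To see this, take an $(r(d)-r(d_1))$-net of the unit sphere with $e^{O(n)}$ points, and draw the words at random. By (1), a given net point has correlation at least $r(d_1)$ with $\ell$ words with probability at most $(N(1+d_1)^{1-n'})^\ell$. A union bound succeeds for large $\ell$.

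*Extractor.* We use the existence of strong extractors [19, Ch. 6]. For inputs of $O(n)$ bits and any $\delta>0$, there is a map $\operatorname{Ext}(w,\sigma)\in\mathcal M$, with a seed $\sigma$ of $O(\log n)$ bits, that has the following property. If all values of $W$ have probability at most $e^{-n(R+\delta)}$ and $\Sigma$ is an independent uniform seed, then $(\operatorname{Ext}(W,\Sigma),\Sigma)$ is within $1/n$ of uniform in total variation.

We analyze the experiment in which $W$ and $\Sigma$ are independent and uniform, and $M=\operatorname{Ext}(W,\Sigma)$. The actual encoder draws $(W,\Sigma)$ from their conditional law given $M$. The two experiments differ by at most $1/n$ in total variation, which affects neither criterion.

*Burst.* View the bits of $W$ as the coefficients of a polynomial $f_W$ over a prime field with between $n^2$ and $2n^2$ elements. Draw a uniform field element $\Theta$. The tag $(\Sigma,\Theta,f_W(\Theta))$ takes polynomially many values.

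Since $(1-p)P>2\Lambda$, there is $\eta>0$ with $(1-\eta)(1-p)P>2\Lambda$. By (1), the tags can be assigned vectors in $\mathbb C^m$, of energy $n(1-p)$, with pairwise correlations at most $\eta$. The source sends $x_W$ followed by the vector of its tag.

*Reliability.* At the destination, distinct tag vectors are at distance at least $\sqrt{2(1-\eta)(1-p)Pn}$. This exceeds $2\sqrt{\Lambda n}$ by a positive multiple of $\sqrt n$. The noise in the burst has norm $O(n^{1/4})$ with high probability. Nearest-neighbor decoding therefore recovers the tag.

By (6), with high probability $W$ is among the fewer than $\ell$ words that have correlation at least $r(d)$ with the first part of $Y$. By causality, this list and $W$ are independent of $\Theta$. A wrong word on the list matches the hash with probability $O(1/n)$. The destination thus recovers $W$, and with it $M$.

*Secrecy.* Fix $K$ and split $V=(V',V'')$ at time $n'$. By (7) there is $\delta>0$ such that the posterior probability of $W$ given $V'$ is at most $e^{-n(R+2\delta)}$, except with probability $o(1)$. So for all $v'$ outside a set of probability $o(1)$, the posterior is within $o(1)$ of a law to which the extractor applies.

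By causality, $\Sigma$ is independent of $(W,V')$. It follows that $I(M;V')=o(n)$. For the burst,
$$I(M;V''|V')\le h(V'')-m\log(\pi e)\le m\log\big(1+O(n/m)\big)=o(n).$$
All these bounds are uniform over the relays. Letting $p\uparrow p^*$ completes the proof. ∎

## Appendix B: Proof of Theorem 2

Achievability follows from Lemmas 1 and 5.

For the converse fix $d>d_0$. A relay that sends Gaussian noise of variance slightly below one reduces the destination's SNR to at most $d$. This is the first strategy in Lemma 2. If $GB=0$, a silent relay serves as the second. Assume therefore that $G,B>0$. We construct a second strategy that follows the source's power over time.

### A local design

Let $(\tau,\tau')$ be $(1,1)$ for full duplex. For half duplex let it be $(\tau,1-\tau)$, where $\tau$ attains $L_H$. Fix $B'\in(0,B)$ and a continuous quantization variance $\sigma^2(p)>0$. Put $x(p)=1+Gp/(1+Ap)$. Define the relay power $q(p)$ and the rate $F(p)$ by

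$$\tau\log\Big(1+\frac{x(p)}{\sigma^2(p)}\Big)=\tau'\log\Big(1+\frac{B'q(p)}{\tau'(1+Ap)}\Big),\tag{8}$$

$$F(p)=\tau\,\Delta\Big(d,\,A+\frac G{1+\sigma^2(p)},\,p\Big)+(1-\tau)\,\Delta(d,A,p).$$

**Claim.** *If $q$ and $F$ are concave and nondecreasing and $q(1)\le1$, then every achievable rate is at most $F(1)$.*

*Proof.* Let $\mu$ be a limit profile, and let $u$ be the density of its absolutely continuous part. Divide $[0,1]$ into $J$ equal frames. Give each frame $j<J$ a closed listening interval $I_j$ and a closed forwarding interval $I_j'$. For full duplex these are frames $j$ and $j+1$. For half duplex they are the first fraction $\tau$ of frame $j$ and the rest of that frame. Put
$$p_j=\frac1J+\max\Big\{\frac{\mu(I_j)}{|I_j|},\frac{\mu(I_j')}{|I_j'|}\Big\}.$$

Let $\mathcal E$ be the event that $\mu_n(I)<p_j|I|$ for $I=I_j,I_j'$ and all $j<J$. By (3), its probability is bounded away from zero.

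Fix $p_{\max}$, and call frame $j$ good if $j<J$ and $p_j\le p_{\max}$. By the Lebesgue differentiation theorem, as $J\to\infty$ the value $p_j$ of the frame containing $t$ tends to $u(t)$ for almost every $t$. The reverse Fatou lemma and Jensen's inequality then give

$$\limsup_J\frac1J\sum_{\rm good}q(p_j)\le q(1),\qquad\limsup_J\frac1J\sum_{\rm good}F(p_j)\le F(1).\tag{9}$$

The fraction $\beta_J$ of the remaining frames satisfies $\limsup_J\beta_J\le1/p_{\max}$.

We implement compress-and-forward with the Poisson matching lemma [22, Lemmas 1 and 2]. It states that a Poisson process assigns to each density $f$ a sample $\omega_f\sim f$ such that
$$\Pr[\omega_{f'}\ne\omega_f\mid\omega_f]\le f(\omega_f)/f'(\omega_f).$$
This remains true, conditionally, when $f$ depends on data independent of the process and $f'$ depends on those data and on $\omega_f$.

Let $K$ contain an independent process for each good frame. Fix $\theta\in(B'/B,1)$ and put $q_j=\theta q(p_j)/\tau'$. After $I_j$, the relay selects a pair $(\hat U,S)$ from the density $f$ of
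$$\mathcal{CN}(U_{I_j},\sigma^2(p_j)I)\otimes\mathcal{CN}(0,q_jI),$$
and sends $S$ during $I_j'$. The vectors $\hat U-U_{I_j}$ and $S$ are exactly white Gaussian, and they are independent of the source and of the channel noises. By (9), for large $J$ the energy constraint is met with probability tending to one.

The eavesdropper treats the good frames in order. It knows $V^0=\sqrt AX+Z_E$ on $I_j$, because the relay's signal there is zero or has already been decoded. It takes for $f'$ the product of two Gaussian conditional densities: that of $\hat U$ given $V^0_{I_j}$, and that of $S$ given $V_{I_j'}$. Both are computed as if $X$ were i.i.d. $\mathcal{CN}(0,p_j)$. Their variances are
$$\sigma^2(p_j)+x(p_j)\qquad\text{and}\qquad\frac{q_j}{1+Bq_j/(1+Ap_j)}.$$

Each of the two estimation errors is a multiple of $X$ plus independent white Gaussian noise. So on $\mathcal E$, with high probability, its mean square is at most the corresponding variance plus $o(1)$. Consequently
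$$\frac Jn\log\frac f{f'}\le\tau\log\Big(1+\frac{x(p_j)}{\sigma^2(p_j)}\Big)-\tau'\log\Big(1+\frac{Bq_j}{1+Ap_j}\Big)+o(1).$$
By (8) and $\theta B>B'$, the right side has a negative limit. The eavesdropper therefore recovers every pair $(\hat U,S)$ on $\mathcal E$, except with probability $o(1)$.

Combining $\hat U$ with $V^0$ gives it SNR $A+G/(1+\sigma^2(p_j))$ on $I_j$. In the half-duplex case it also has SNR $A$ on $I_j'$. Lemma 2 yields
$$R\le\frac1J\sum_{\rm good}F(p_j)+\beta_J\log(1+d/\beta_J).$$
Let $J\to\infty$ and then $p_{\max}\to\infty$. This proves the Claim.

### Choice of the quantizer

*Full duplex.* Take $\sigma^2=(1+A+G)/B'$. Then $q(p)=\frac{1+(A+G)p}{1+A+G}$ is affine, and
$$F(p)=\Delta\Big(d,\,A+\frac{GB'}{1+A+G+B'},\,p\Big).$$

*Half duplex, case (a).* Let $c$ be $c_\tau$ computed with $B'$ in place of $B$. Take $\sigma^2(p)=x(p)/(e^c-1)$. Then $q(p)=(1+Ap)/(1+A)$. Since $A+G\le d$, direct substitution gives
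$$F(p)=\int_A^d\big(1-\tau\,\mathbf 1\{A+Ge^{-c}\le y\le A+G\}\big)\frac{p}{1+yp}\,dy,$$
which is concave and nondecreasing.

*Half duplex, case (b).* With the same $c$, take the constant $\sigma^2=x(1)/(e^c-1)$. Then $F$ is concave and nondecreasing, and $q(1)=1$. The function $q$ is proportional to
$$(1+Ap)\big[(1+x(p)/\sigma^2)^{\tau/(1-\tau)}-1\big],$$
which is nondecreasing. For $\tau\le1/2$ it is a weighted geometric mean of two affine functions minus an affine function, so it is concave.

In each case the Claim applies. As $B'\uparrow B$ and $d\downarrow d_0$, the bound $F(1)$ tends to the value stated in the theorem. ∎

## Appendix C: Proof of Theorem 3

We may assume $G>0$. Indeed, a slightly larger $G$ only strengthens the relay, and the formulas are continuous.

Let $L$ be $L_F$ or $L_H$, put $C_0=\log(1+A+G)$, and let $0<R<\log(1+d_0)-L$. Put
$$\Omega=\frac{PG}{1+G}+\Lambda,\qquad\omega=1+\frac P{1+G}.$$
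The hypotheses give $C_0<\log(1+d_0)$ and $\Omega<P$. Hence we can choose $d<d_0$ and $R_0$ with
$$\max\{C_0,R+L\}<R_0<\log(1+d),\qquad r(d)^2>\frac{\Omega}{\Omega+\omega}.\tag{10}$$

Fix $\delta\in(0,R)$. A small $\epsilon>0$ will be chosen last. The constants $c$ below do not depend on it.

Let $\gamma$ be the standard Gaussian measure on $\mathbb C^n$. Draw $N=e^{nR_0+O(1)}$ independent pairs $(x_w,m_w)$, with $N$ a power of two, $x_w\sim\gamma$, and $m_w$ uniform on $\mathcal M$ and independent of $x_w$. Let $W$ be uniform, $X=x_W$ and $M=m_W$. For most codebooks $M$ is within $o(1)$ of uniform, so, as in Appendix A, it suffices to analyze this experiment.

### Preliminaries

Fix $K$, and put $T=(\sqrt GU+\sqrt AV^0)/\sqrt{A+G}$. This is a sufficient statistic for $X$, so $X\to T\to(S,V)$ is a Markov chain.

The relay strategy may depend on the codebook. We write $\Pr^*$ and $\mathbb E^*$ for the experiment in which *the same strategy* is run on a fresh input $X\sim\gamma$. Lemma 5 applies to this experiment, because it is uniform over strategies.

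With $\iota$ computed under $\Pr^*$, define the spherical shell
$$\mathcal S(t)=\{x:|\iota(x;t)-nC_0|\le n\epsilon\}.$$
For most codebooks $\Pr[X\notin\mathcal S(T)]=o(1)$. This event does not involve the relay's strategy.

We use the relative Vapnik–Chervonenkis inequality [23, Thm. 5.1] in the following form. Suppose a class of sets has at most $\Pi$ traces on any $2N$ points. Then, with probability at least $1-4e^{-n}$, a sample of $N$ i.i.d. points with law $Q$ satisfies, for every $\mathcal C$ in the class,
$$\#\{\text{points in }\mathcal C\}\le2NQ(\mathcal C)+4(\log\Pi+n).\tag{11}$$
Shells and circular cones have VC dimension $O(n)$, so for them $\log\Pi=O(n^2)$.

### Secrecy

Let $\phi_v(x)=\Pr^*[x\in\mathcal S(T)\mid V=v]$. The Markov property gives
$$\Pr[x\in\mathcal S(T),V\in dv\mid X=x]=e^{nC_0\pm n\epsilon}\,\phi_v(x)\,{\Pr}^*[V\in dv].\tag{12}$$

We claim that for most codebooks the following bounds hold simultaneously for all relays, all $v$, all powers of two $\lambda\in[e^{-n(C_0+1)},1]$, and all sets $\mathcal T$ of $\lfloor e^{-n\delta}|\mathcal M|\rfloor$ messages:

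$$\#\{w:\phi_v(x_w)\ge\lambda\}\le2N\gamma(\phi_v>\lambda/4)+O(n^4/\lambda),\tag{13}$$

$$\#\{w:\phi_v(x_w)\ge\lambda,\ m_w\in\mathcal T\}\le2Ne^{-n\delta}\gamma(\phi_v>\lambda/4)+O(n^4/\lambda+n|\mathcal T|).\tag{14}$$

To prove them, let $k=\lceil n^2/\lambda\rceil$. Consider the class of sets $\mathcal C$ that consist of the points lying in at least $k\lambda/2$ of some $k$ shells. This class does not depend on the relay, and it has $\log\Pi=O(n^4/\lambda)$. For the sets $\mathcal C\times\mathcal T$, add $O(n|\mathcal T|)$ to this bound. Apply (11) to both classes at each of the $O(n)$ levels $\lambda$.

Now fix the codebook, the relay and $v$. Draw $k$ shells $\mathcal S(T)$ independently under $\Pr^*[\,\cdot\mid V=v]$. By Chernoff's bound, a point with $\phi_v\ge\lambda$ lies in $\mathcal C$, and a point with $\phi_v\le\lambda/4$ lies outside it, except with probability $e^{-n^2/12}$. Hence some $\mathcal C$ contains every codeword with $\phi_v\ge\lambda$ and satisfies $\gamma(\mathcal C)\le\gamma(\phi_v>\lambda/4)+2e^{-n^2/12}$. This proves (13) and (14).

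Let $\mathcal T(v)$ be the set of the $\lfloor e^{-n\delta}|\mathcal M|\rfloor$ most likely messages given $V=v$. By (12),
$$\Pr[M\in\mathcal T(V)]\le o(1)+\frac{e^{n(C_0+\epsilon)}}N\,\mathbb E^*\sum_w\phi_V(x_w)\mathbf 1\{m_w\in\mathcal T(V)\}.$$
Split the sum into the levels $\lambda\le\phi_V<2\lambda$. The words below the lowest level contribute $o(1)$. Put $\lambda_0=e^{n(L+\delta-C_0)}$.

For $\lambda\le\lambda_0$ use (14). By (12), $\lambda\,\mathbb E^*\gamma(\phi_V>\lambda/4)\le4e^{-n(C_0-\epsilon)}$. Up to a factor $e^{o(n)}$, such a level contributes at most
$$e^{n(2\epsilon-\delta)}+e^{n(C_0+\epsilon-R_0)}+e^{n(R+L+\epsilon-R_0)}.$$

For $\lambda>\lambda_0$ use (13). By (12), $e^{n(C_0-\epsilon)}\phi_v(x)\le e^{\iota(x;v)}$. Up to a polynomial factor, such a level contributes at most
$$e^{2n\epsilon}\,{\Pr}^*\big[\iota(X;V)>n(L+\delta-\epsilon)-\log4\big]+e^{n(C_0+\epsilon-R_0)}.$$
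For $\epsilon<\delta/4$, Lemma 5 bounds the probability here by $e^{-cn}$.

For small $\epsilon$ all these contributions vanish exponentially, so $\Pr[M\in\mathcal T(V)]=o(1)$. A message outside $\mathcal T(v)$ has posterior probability at most $e^{n\delta}/|\mathcal M|$. Therefore $I(M;V)\le n\delta+o(n)$, uniformly over the relays.

### Reliability

The destination looks for the unique word whose correlation with $Y$ is at least $r(d)$. It suffices to treat full-duplex relays, since they include the half-duplex ones.

Rounding the real and imaginary parts of $S$ toward zero, to multiples of $1/n$, changes the law of $Y$ by $o(1)$ in total variation. So we may assume that $S$ lies in a fixed set of size $e^{O(n\log n)}$.

*The fresh input.* Under $\Pr^*$, given $U$, we have $Y\sim\mathcal{CN}(y_0,\omega I)$ with $y_0=\frac{\sqrt{PG}}{1+G}U+\sqrt\Lambda S$. By (5), $\|y_0\|^2\lesssim n\Omega$. Let $\chi(x)$ be the probability, given $y_0$, that $\operatorname{cor}(x,Y)\ge r(d)$. This function has three properties.

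- By (10), $\sup_x\chi(x)\le e^{-cn}$ whenever $\|y_0\|^2/n$ is at most $\Omega$ plus a small constant.
- By (1), $\int\chi\,d\gamma\le(1+d)^{1-n}$.
- Reflecting in the hyperplane that exchanges two unit vectors shows that $\chi(x)$ is nondecreasing in $\operatorname{cor}(x,y_0)$. Its superlevel sets are therefore circular cones.

Integrating (11) over the levels of $\chi$ gives, for all such $y_0$,
$$\sum_w\chi(x_w)\le2N(1+d)^{1-n}+O(n^2)e^{-cn}.$$
Together with Lemma 5, this shows that for most codebooks and all relays, after decreasing $c$,
$${\Pr}^*\big[\operatorname{cor}(X,Y)<r(d),\text{ or }\operatorname{cor}(x_w,Y)\ge r(d)\text{ for some }w\big]\le e^{-cn}.\tag{15}$$

*The actual input.* Call $H$ a *half* if it is the set of indices $w$ with a given value of a given bit. There are $O(n)$ halves. Let $\mathcal B_{H,s}$ be the set of inputs $x$ for which, when the relay sends $s$, the following event has probability at least $n^{-2}$ over $Z_D$: either $\operatorname{cor}(x,Y)<r(d)$, or $\operatorname{cor}(x_w,Y)\ge r(d)$ for some $w\notin H$. By (15) and Markov's inequality, $\Pr^*[X\in\mathcal B_{H,S}]\le n^2e^{-cn}$.

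The sets $\mathcal B_{H,s}$ depend only on the words outside $H$. Condition on those words. Apply (11) to the $N/2$ words in $H$ and to the class of sets $\mathcal S(t)\cap\mathcal B_{H,s}$, for which $\log\Pi=O(n^2)$. For most codebooks and all relays,

$$\begin{aligned}\Pr[W\in H,\ X\in\mathcal S(T)\cap\mathcal B_{H,S}]&\le e^{n(C_0+\epsilon)}\big(\mathbb E^*\gamma(\mathcal S(T)\cap\mathcal B_{H,S})+O(n^2)/N\big)\\&\le n^2e^{n(2\epsilon-c)}+O(n^2)e^{n(C_0+\epsilon-R_0)}.\end{aligned}$$

This is exponentially small for small $\epsilon$. Every wrong index lies outside some half that contains $W$. Summing over the halves bounds the error probability by $\Pr[X\notin\mathcal S(T)]+O(1/n)=o(1)$.

Thus, for every small $\delta$ and all large $n$, a single codebook has error probability $o(1)$ and leakage at most $n\delta+o(n)$ against all relays. Letting $\delta\to0$ slowly gives $C^{\rm p}\ge\log(1+d_0)-L$. The reverse inequality follows from $C^{\rm p}\le C^{\rm m}$ and Theorem 2. ∎
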